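\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cal}[1]{\mathcal{#1}}

\begin{document}
\title{How to build a compact set from a fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fornasiero, Hieronymi and Walsberg proved that a closed subset of $\R^n$ whose
Hausdorff dimension is larger than its topological dimension generates all compact
sets under boolean operations, products and linear maps. We give a short proof. It
rests on an explicit formula that codes a countable set by two real numbers, and on
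one statement about semicontinuous functions. It makes no use of Baire category and
quotes no earlier result on definability.
\end{abstract}

\maketitle

\section{Introduction}

One aim of Miller's tameness program \cite{Miller} is to learn which geometric
pathologies force a structure on the real line to be as complicated as possible. For
the ordered real vector space, Fornasiero, Hieronymi and Walsberg \cite{FHW} showed
that any discrepancy between the Hausdorff and the topological dimension of a closed
set does so. The purpose of this note is to prove their theorem by a short and direct
argument. We state the theorem first in geometric terms, and then describe the proof
in the language of definability.

\subsection*{For metric geometers}
Given $A\subseteq\R^n$, let $\mathfrak M(A)$ be the smallest collection of subsets of
the spaces $\R^k$ that contains $A$, all singletons and the half-plane
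$\{(x,y):x<y\}$, and is closed under boolean operations, cartesian products and images
under linear maps. Write $\dim_H$ for Hausdorff dimension and $\dim_T$ for topological
dimension.

\begin{thmA}[{\cite[Theorem A]{FHW}}]
If $A\subseteq\R^n$ is nonempty and closed and $\dim_H A>\dim_T A$, then every compact
subset of every $\R^k$ belongs to $\mathfrak M(A)$.
\end{thmA}

\noindent Apart from elementary real analysis, our proof uses only the four classical
facts stated in Section 2.

\subsection*{For logicians}
Let $\Cal M_\R$ be the ordered vector space
$(\R,<,+,(x\mapsto\lambda x)_{\lambda\in\R})$. Projections are linear maps, so
$\mathfrak M(A)$ consists of the sets definable with parameters in $(\Cal M_\R,A)$.
Throughout, $\Cal R$ is an expansion of $\Cal M_\R$ and \emph{definable} means
definable in $\Cal R$ with parameters. As in \cite{FHW}, $\Cal R$ \textbf{avoids a
compact set} if some compact subset of some $\R^k$ is not definable. We deduce
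Theorem A from the following two statements, the first of which is used to prove the
second.

\begin{thmB}
Let $(D_t)_{t>0}$ be a decreasing definable family of finite subsets of $\R$. If the
closure of $\bigcup_{t>0}D_t$ has positive Lebesgue measure, then every compact set
is definable.
\end{thmB}

\begin{thmC}
Suppose that $\Cal R$ avoids a compact set. Let $h:\R^m\to[0,\infty)$ be bounded,
definable and upper semicontinuous. Then almost every point of $\R^m$ has a
neighbourhood on which $h$ is either identically zero or bounded away from zero.
\end{thmC}

\noindent For $m=1$, Theorem C follows by applying Theorem B to the local maxima of
$h$. The general case follows from Fubini's theorem, because taking the supremum or
the infimum of $h$ over an interval in the last variable gives a function of the same
kind.

Theorem A is obtained as follows. Suppose that $\Cal R$ avoids a compact set. Theorem
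C, applied to a characteristic function and then to oscillation functions, shows that
a compact definable set with a projection of positive measure in $\R^m$ contains a
homeomorphic copy of $[0,1]^m$. If $\dim_H A>\dim_T A$, then a large power of a
compact piece of $A$ has such a projection, with $m$ greater than the topological
dimension of that power. This is impossible.

The proof in \cite{FHW}, which is the only one we know of, is considerably longer. It
imports two one-variable results of Hieronymi and Walsberg
\cite[Lemmas 3.4 and 4.5]{HW}, and it needs an adaptation of the main theorem of
Hieronymi and Tychonievich \cite{HT}. It then develops the class of $D_\Sigma$ sets
and runs two inductions on the dimension, one for category and one for measure. Along
the way it uses the Kuratowski--Ulam theorem, the generic continuity of Baire class
one functions, and N\"obeling's projection theorem. Here Lemma \ref{lem:code} takes
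the place of the construction in \cite{HT} and of the auxiliary coding function built
in \cite{FHW}. Theorem C takes the place of the one-variable results, of both
inductions, and of all category arguments. The product inequality for $\dim_T$ makes
N\"obeling's theorem unnecessary. The longer route also yields a dimension theory for
$D_\Sigma$ sets without scalar multiplication, which we do not reprove.

Several ideas below are borrowed. The plan of applying Marstrand's theorem to a
cartesian power is that of \cite{FHW}, where it is traced to Edgar and Miller
\cite{EM} and to unpublished work of Fornasiero. Also from \cite{FHW} are the choice
of a generic scalar and the construction of a section one coordinate at a time. Coding
by best approximations, and the role of linear independence in it, come from \cite{HT};
see also \cite[Lemma 3.7]{BH}. The ordering of a nested union of finite sets is from
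\cite[Lemma 3.1]{HW}, and Steinhaus' theorem is a standard tool in this subject.
Induction through fibers goes back to Miller and Speissegger \cite{MS}. The
countability of strict local extrema is classical, and definable sets of local extrema
are studied in \cite{For}. The statements of Theorems B and C can be deduced from
\cite{FHW,HW}. Our contribution is their direct proofs, and the observation that they
suffice.

Section 2 lists the facts we quote. Theorem B is proved in Section 3, Theorem C in
Section 4, and Theorem A in Section 5.

\section{Prerequisites}

\subsection*{Notation}
We write $\cl(X)$ for the closure of $X$, and $X_x=\{y:(x,y)\in X\}$ for a fiber.
Balls $B(x,r)$ are open and taken in the maximum norm, so they form a definable
family. A \textbf{cube} is the closure of such a ball. \emph{Null} and \emph{almost
every} refer to Lebesgue measure. A family $(D_t)_{t>0}$ is \textbf{definable} if
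$\{(t,x):x\in D_t\}$ is, and \textbf{decreasing} if $D_t\subseteq D_s$ whenever
$s<t$. A real function $h$ on a closed set is \textbf{upper semicontinuous} if
$\{x:h(x)\geq s\}$ is closed for all $s$. On a nonempty compact set such a function
attains its maximum, and the points where it does so form a compact set.

\subsection*{Measure and Hausdorff dimension}

\begin{fact}[Steinhaus \cite{St}]\label{steinhaus}
If $X\subseteq\R$ is measurable and not null, then $X-X$ contains an open interval
around $0$.
\end{fact}

\begin{fact}[{\cite[Chapters 4 and 8]{Mattila}}]\label{hausdorff}
For nonempty Borel subsets of Euclidean spaces,
\[
\dim_H\bigcup_{i=1}^\infty X_i=\sup_i\dim_H X_i
\quad\text{and}\quad
\dim_H(X\times Y)\geq\dim_H X+\dim_H Y.
\]
\end{fact}

\begin{fact}[{Marstrand, Mattila \cite[Chapter 9]{Mattila}}]\label{marstrand}
Let $X\subseteq\R^l$ be compact and let $m\geq1$ be an integer with $\dim_H X>m$.
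Then the orthogonal projection of $X$ to some $m$-dimensional linear subspace has
positive $m$-dimensional Lebesgue measure.
\end{fact}

\subsection*{Topological dimension}
By $\dim_T$ we mean the small inductive dimension. It is a homeomorphism invariant.

\begin{fact}[{\cite[Chapters III, IV and VII]{HuW}}]\label{top}
Let $X$ and $Y$ be nonempty subsets of Euclidean spaces.
\begin{enumerate}
\item If $X\subseteq Y$, then $\dim_T X\leq\dim_T Y$.
\item $\dim_T(X\times Y)\leq\dim_T X+\dim_T Y$.
\item $\dim_T[0,1]^m=m$.
\item $\dim_T X\leq\dim_H X$.
\end{enumerate}
\end{fact}

\noindent Item (4) is needed only for Corollary \ref{cor}.

\section{Coding countable sets}

In this section we prove Theorem B. In the next lemma, one real number $v$ is built so
that it is very close to a chosen sequence of points. A second number $u$ records the
scales at which these points can be read off from $v$.

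\begin{lem}\label{lem:code}
Let $Z\subseteq\R$ be definable, and let $\prec$ be a definable linear order on $Z$ in
which each element has finitely many predecessors. Let $\varphi:Z\to X$ be a definable
map such that, for each $x\in X$, the fiber $\varphi^{-1}(x)$ meets every nonempty
open subinterval of $(0,1)$. Then every subset of $X$ is definable.
\end{lem}

\begin{proof}
When $Z\cap(a,b)$ is nonempty, let $\mu(a,b)$ be its $\prec$-least element. The
function $\mu$ is definable. As $Z$ is countable and $\varphi$ is onto, a nonempty
$S\subseteq X$ can be listed as $x_1,x_2,\dots$, with repetitions allowed. We find
$u,v\in\R$ such that
\begin{equation}\label{eq:code}
S=\Big\{\varphi\Big(\mu\big(v-u+\mu(a,u),\,v\big)\Big)\ :\ 0\leq a<u\Big\}.
\tag{$*$}
\end{equation}
Put $u_0=v_0=0$ and $w_0=1$. Given $0\leq v_{i-1}\leq u_{i-1}<w_{i-1}\leq1$, choose in
turn
\begin{itemize}
\item[(i)] $u_i=\mu(u_{i-1},w_{i-1})$;
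\item[(ii)] $v_i\in\varphi^{-1}(x_i)$ with $0<v_i-v_{i-1}<u_i-u_{i-1}$;
\item[(iii)] $w_i\in(u_i,w_{i-1})$ with $w_i-u_i<|z-v_i|$ for all $z\prec v_i$.
\end{itemize}
Steps (i) and (ii) are possible by the hypothesis on the fibers, and (iii) is possible
because $v_i$ has finitely many predecessors. We again have
$0\leq v_i\leq u_i<w_i\leq1$. Let $u$ and $v$ be the limits of the increasing
sequences $(u_i)$ and $(v_i)$. Then $u_i<u\leq w_i$ for all $i$, and summing (ii) over
the indices greater than $i$ gives $0<v-v_i<u-u_i$.

The nonempty intervals $[u_{i-1},u_i)$, $i\geq1$, partition $[0,u)$. If
$a\in[u_{i-1},u_i)$, then $u_i\in(a,u)\subseteq(u_{i-1},w_{i-1})$, so $\mu(a,u)=u_i$
by (i). The interval $(v-u+u_i,v)$ contains $v_i$ and has length
$u-u_i\leq w_i-u_i$. By (iii) it contains no $z\prec v_i$, so $\mu(v-u+u_i,v)=v_i$.
Since $\varphi(v_i)=x_i$, this proves \eqref{eq:code}.
\end{proof}

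\begin{proof}[Proof of Theorem B]
Let $D=\bigcup_t D_t$. By Fact \ref{steinhaus} applied to $\cl(D)$, the set
$D-D=\bigcup_t(D_t-D_t)$ is dense in an interval around $0$. Replacing $D_t$ by
$[-2,2]\cap c(D_t-D_t)$ for a large constant $c$, we may assume that $D$ is a dense
subset of $[-2,2]$. Note that $D=\bigcup_{j\geq1}D_{1/j}$ is countable.

We first show that every subset of $D^k$ is definable, for each $k\geq1$. Choose
$\lambda\in(0,\frac13)$ transcendental over the countable field generated by $D$. The
linear map
\[
T(y,x)=y+\lambda x_1+\dots+\lambda^kx_k
\]
is injective on $D\times D^k$. Let $Z=T(D\times D^k)$, and define
$\varphi:Z\to D^k$ by $\varphi(T(y,x))=x$. Each fiber of $\varphi$ is a translate of
$D$ by a number of absolute value less than $1$, so it meets every nonempty open
subinterval of $(0,1)$. The set $Z$ is the union of the finite sets
$Z_t=T(D_t\times D_t^k)$. Declare $z\prec z'$ if some $Z_t$ contains $z$ but not $z'$,
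or if $z$ and $z'$ lie in exactly the same sets $Z_t$ and $z<z'$. Since the $Z_t$ are
nested, this is a definable linear order, and all predecessors of an element of $Z_t$
lie in $Z_t$. So Lemma \ref{lem:code} applies.

Now let $K\subseteq\R^n$ be compact. After scaling we may assume that
$K\subseteq[-1,1]^n$. The set $S$ of all $(x,r)\in D^n\times D$ with $r>0$ and
$B(x,r)\cap K=\emptyset$ is definable, being a subset of $D^{n+1}$. By the density of
$D$,
\[
K=[-1,1]^n\setminus\bigcup_{(x,r)\in S}B(x,r).
\]
Hence $K$ is definable.
\end{proof}

\section{Semicontinuous functions}

In this section $\Cal R$ avoids a compact set. For $h:\R^m\to[0,\infty)$, let
\[
E(h)=\Big\{x\in\R^m\ :\ \inf_U h=0<\sup_U h
\text{ for every neighbourhood $U$ of $x$}\Big\}.
\]
This set is closed. Theorem C asserts that it is null when $h$ is bounded, definable
and upper semicontinuous.

\begin{proof}[Proof of Theorem C]
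We use induction on $m$. Let $m=1$. It suffices to show that $E(h)\cap W$ is null for
each bounded open interval $W$. Let $D_t$ be the set of $x\in W$ such that
\[
h(y)<h(x)\ \text{ for } y\in(x-t,x)
\quad\text{and}\quad
h(y)\leq h(x)\ \text{ for } y\in(x,x+t).
\]
If $x,x'\in D_t$ and $x<x'<x+t$, then $h(x)<h(x')\leq h(x)$, which is absurd. So
$D_t$ is finite. The family $(D_t)_{t>0}$ is definable and decreasing. By Theorem B
its union $D$ has null closure.

Suppose that an open interval $I\subseteq W$ contains three points $p_1<p_2<p_3$ of
$E(h)$. Since $p_2\in E(h)$, there is $c\in(p_1,p_3)$ with $h(c)>0$. Since
$p_1,p_3\in E(h)$, there are $a,b\in I$ with $a<c<b$ and $h(a),h(b)<h(c)$. The
leftmost point at which $h$ attains its maximum on $[a,b]$ therefore lies in $(a,b)$,
and so belongs to $D$. Thus $I$ meets $D$. It follows that $\cl(D)$ contains every
non-isolated point of $E(h)\cap W$. There are only countably many isolated points, so
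$E(h)\cap W$ is null.

Now assume the theorem for $m$, and let $h$ be defined on $\R^m\times\R$. For each
interval $J=[q,q']$ with rational $q<q'$, put
\[
h^J(x)=\sup_{y\in J}h(x,y)\quad\text{and}\quad h_J(x)=\inf_{y\in J}h(x,y).
\]
These functions are bounded and definable. They are also upper semicontinuous. Indeed,
the supremum is attained, so $\{h^J\geq s\}$ is the projection of the closed set
$\{h\geq s\}\cap(\R^m\times J)$ along the compact factor $J$, while $\{h_J\geq s\}$ is
an intersection of closed sets. By induction the countable union
$N=\bigcup_J\big(E(h^J)\cup E(h_J)\big)$ is null. We claim that
\[
E(h)_x\subseteq E\big(h(x,\cdot)\big)\quad\text{for all }x\in\R^m\setminus N.
\]
Let $x\notin N$ and $y\notin E(h(x,\cdot))$. Then $y$ is interior to some $J$ with
$h^J(x)=0$ or $h_J(x)>0$. In the first case, $x\notin E(h^J)$ forces $h^J$ to vanish
on a neighbourhood $U$ of $x$, so $h$ vanishes on $U\times J$. In the second case,
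$x\notin E(h_J)$ forces $h_J$ to be bounded away from zero on a neighbourhood $U$ of
$x$, so $h$ is bounded away from zero on $U\times J$. In both cases
$(x,y)\notin E(h)$, which proves the claim.

By the claim and the case $m=1$, almost every fiber of the closed set $E(h)$ is null.
By Fubini's theorem, $E(h)$ is null.
\end{proof}

\section{Comparing the dimensions}

\begin{prop}\label{section}
Suppose that $\Cal R$ avoids a compact set. Let $X\subseteq\R^m\times\R^p$ be compact
and definable, and suppose that its projection to $\R^m$ is not null. Then $X$ contains
the graph of a continuous definable map $Q\to\R^p$, for some cube $Q\subseteq\R^m$.
\end{prop}

\begin{proof}
We use induction on $p$. For $p=0$ we must show that $X$ contains a cube. The
characteristic function of $X$ is upper semicontinuous and $X$ is not null. By Theorem
C, this function is bounded away from zero near some point of $X$, as required.

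Let $p\geq1$. Apply the inductive hypothesis to the projection of $X$ that omits the
last coordinate, and let $g:Q\to\R^{p-1}$ be the resulting map. The set
\[
C=\{(x,y)\in Q\times\R\ :\ (x,g(x),y)\in X\}
\]
is compact and projects onto $Q$. So $f(x)=\max C_x$ is a bounded definable function on
$Q$. It is upper semicontinuous, because $\{f\geq s\}$ is the projection of the compact
set $\{(x,y)\in C:y\geq s\}$. The graph of $(g,f)$ lies in $X$, so it suffices to find
a cube in $Q$ on which $f$ is continuous.

Let $h$ be the oscillation of $f$, that is,
\[
h(x)=\inf_{r>0}\diam f\big(Q\cap B(x,r)\big)\quad\text{for }x\in Q,
\]
and $h(x)=0$ for $x\notin Q$. Each set $\{h<s\}$ is open, so $h$ satisfies the
hypotheses of Theorem C. Let $U\subseteq Q$ be nonempty and open in $\R^m$, and let
$\epsilon>0$. The set $\{x\in U:f(x)<\inf_U f+\epsilon\}$ is nonempty and open, and
$h\leq\epsilon$ on it. Thus $h$ is not bounded away from zero near any interior point
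of $Q$. By Theorem C, $h$ vanishes on some cube contained in $Q$, and $f$ is continuous
on that cube.
\end{proof}

\subsection*{Proof of Theorem A}
Let $\Cal R=(\Cal M_\R,A)$ and $d=\dim_T A$, and suppose that $\Cal R$ avoids a compact
set. By Fact \ref{hausdorff} there is $r>0$ such that the compact definable set
$K=A\cap[-r,r]^n$ has $\dim_H K>d$. Choose an integer $k$ with $k(\dim_H K-d)>1$, and
put $m=kd+1$. Facts \ref{hausdorff} and \ref{top} give
\[
\dim_T K^k\leq kd<m<k\dim_H K\leq\dim_H K^k.
\]
By Fact \ref{marstrand} there is a linear isometry $\rho$ of the Euclidean space
$\R^{kn}$ such that the projection of $\rho(K^k)$ to the first $m$ coordinates is not
null. Since $\rho$ is linear, $\rho(K^k)$ is compact and definable. By Proposition
\ref{section} it contains the graph of a continuous map on a cube in $\R^m$. Hence
$K^k$ contains a homeomorphic copy of $[0,1]^m$, and $\dim_T K^k\geq m$ by Fact
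\ref{top}. This is a contradiction. \qed

\medskip

\noindent The other form in which the theorem is stated in \cite{FHW} follows at once.

\begin{cor}\label{cor}
An expansion $\Cal R$ of $\Cal M_\R$ avoids a compact set if and only if
$\dim_T A=\dim_H A$ for every nonempty closed definable set $A$.
\end{cor}

\begin{proof}
If $A$ is definable, then so is every member of $\mathfrak M(A)$. So the forward
implication follows from Theorem A and Fact \ref{top}(4). Conversely, if the two
dimensions agree on nonempty closed definable sets, then the middle-thirds Cantor set
is not definable.
\end{proof}

\end{document}
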